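\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent\textbf{Proof }}
\newcommand{\done}{$\diamondsuit$\medskip}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Map}{\mathit{Map}}
\newcommand{\PMap}{\mathit{PMap}}

\begin{document}

\begin{center}
\textbf{Rigidity of curve complexes and mapping class groups\\ when complexity increases.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract}: We study maps between curve complexes whose complexity may grow from domain to codomain. If it grows by $d$, an edge-preserving map is induced by a surface embedding on all but at most $d$ members of any family of disjoint subsurfaces of complexity at least five. For $d=1$ and a closed domain of genus at least ten, the map is a section of the map forgetting a hole. We also prove that the local co-Hopfian theorem for finite index subgroups of mapping class groups holds, with unchanged conclusion, when the domain has genus $g\geq 6$ and complexity grows by at most $g/3-1$.

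\medskip
\noindent\textsc{Keywords}: Curve complex, mapping class group, finite index subgroup.

\bigskip
\noindent\textbf{\S0. Introduction.}
\medskip

Since Ivanov's work [Iva1], the curve complex of Harvey [H] has been the main tool for showing that a homomorphism defined on a finite index subgroup of a mapping class group comes from a map of surfaces. The standard arguments need maximal simplices to be sent to maximal simplices, and so stop as soon as the second surface is more complex than the first. Our purpose is to go past this point.

Surfaces are compact, connected and oriented, and their boundary components are called \textit{holes}. We write $X(\Sigma)$ for the set of \textit{curves} on $\Sigma$, the isotopy classes of non-trivial and non-peripheral simple loops, and $\iota$ for geometric intersection number. Two curves are \textit{dual} if they intersect once. A \textit{multicurve} is a set of distinct and disjoint curves, and we call it \textit{independent} if its complement is connected. Maximal multicurves, or \textit{pants decompositions}, have $\kappa(\Sigma)=3\,\mathrm{genus}(\Sigma)+|\partial\Sigma|-3$ members, and this number is the \textit{complexity} of $\Sigma$. The multicurves are the simplices of the \textit{curve complex} $\C(\Sigma)$.

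A simplicial map $\phi:\C(\Sigma_1)\to\C(\Sigma_2)$ is \textit{edge-preserving} if it collapses no edge. Embeddings and maps injective on every star are examples. Our subsurfaces are connected and $\pi_1$-injective. We say $\phi$ is \textit{geometric} on a subsurface $A$ if it agrees on $X(A)$ with a homeomorphism from $A$ onto a subsurface of $\Sigma_2$.

The automorphisms of $\C(\Sigma)$ were determined by Ivanov [Iva1], Korkmaz [K1] and Luo [L], and the study of superinjective maps was begun by Irmak [Irm1]. Shackleton [Sha] proved that, low complexity aside, a simplicial map injective on stars is induced by a homeomorphism whenever $\kappa(\Sigma_2)\leq\kappa(\Sigma_1)$. Building on the finite rigid sets of Aramayona-Leininger [AL], Hern\'andez Hern\'andez [Her1, Her2] extended this to edge-preserving maps under the same inequality. See also Irmak [Irm2] for self-maps.

Two known examples limit what can be true without that inequality. First, the map induced by a proper subsurface can be altered by sending one curve outside the subsurface [Sha]. Second, if a hyperbolic surface is punctured at a point lying on no simple closed geodesic, then geodesic representatives embed its curve complex in that of the punctured surface (see [AS2]). Our first result bounds the failure of rigidity by the increase in complexity.

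\begin{theorem}
Suppose that $\kappa(\Sigma_2)\leq\kappa(\Sigma_1)+d$ for an integer $d\geq0$, and let $\phi:\C(\Sigma_1)\to\C(\Sigma_2)$ be edge-preserving.

(i) Of any $d+1$ disjoint subsurfaces of $\Sigma_1$, each of complexity at least five, there is one on which $\phi$ is geometric.

(ii) If $|\chi(\Sigma_1)|\geq 12d+6$, then $\mathrm{genus}(\Sigma_2)\geq\mathrm{genus}(\Sigma_1)$.
\end{theorem}

The case $d=0$ is the theorem of Hern\'andez Hern\'andez, which we use in the proof. For closed surfaces we go on to settle the first new case. If $\Sigma$ has one hole, write $\overline\Sigma$ for the closed surface obtained by capping it and $\pi:\C(\Sigma)\to\C(\overline\Sigma)$ for the resulting map.

\begin{theorem}
Suppose that $\Sigma_1$ is closed of genus at least ten and that $\kappa(\Sigma_2)=\kappa(\Sigma_1)+1$. Then, a simplicial map $\phi:\C(\Sigma_1)\to\C(\Sigma_2)$ is edge-preserving if and only if $\Sigma_2$ has one hole and $\pi\phi$ is induced by a homeomorphism $\Sigma_1\to\overline\Sigma_2$.
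\end{theorem}

Let $\Map(\Sigma)$ be the group of isotopy classes of all self-homeomorphisms of $\Sigma$, where nothing is required to fix the boundary. The second main result of [Sha] concerns homomorphisms from a finite index subgroup of $\Map(\Sigma_1)$ to $\Map(\Sigma_2)$ that are injective on curve stabilisers. It says that they are conjugations when $\kappa(\Sigma_2)\leq\kappa(\Sigma_1)$, again with exceptions in low complexity. In spite of the examples above, this conclusion survives an increase in complexity proportional to the genus.

\begin{theorem}
Suppose that $\Sigma_1$ has genus $g\geq6$ and that $\kappa(\Sigma_2)\leq\kappa(\Sigma_1)+g/3-1$. Let $H$ be a finite index subgroup of $\Map(\Sigma_1)$, and let $\rho:H\to\Map(\Sigma_2)$ be a homomorphism injective on every curve stabiliser in $H$. Then, there is a homeomorphism $h:\Sigma_1\to\Sigma_2$ with $\rho(f)=hfh^{-1}$ for all $f\in H$.
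\end{theorem}

For instance, no finite index subgroup of the mapping class group of a closed surface of genus $g$ embeds in that of a closed surface of genus $g'$ when $g<g'\leq g+(g-3)/9$.

Homomorphisms defined on the whole mapping class group are better understood. Ivanov-McCarthy [IvaMcCar] treat injections with complexity increasing by one, and Aramayona-Souto [AS1] treat all homomorphisms until the genus roughly doubles. These arguments use the braid relation between Dehn twists, which is lost on passing to finite index. For arbitrary finite index subgroups, the closest result we know is that of Chen-Salter [CS], that the Birman sequence of a closed surface of genus at least four does not virtually split. In genus at least six Theorem 3 recovers this statement, and extends it to any number of holes.

Theorem 3 in turn characterises the embeddings of curve complexes that come from subsurfaces. Call $\phi$ \textit{virtually equivariant} if, for every $f$ in some finite index subgroup of $\Map(\Sigma_1)$, there is an $f'\in\Map(\Sigma_2)$ with $\phi f=f'\phi$.

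\begin{theorem}
Suppose that $\Sigma_1$ has genus $g\geq6$ and that $\kappa(\Sigma_2)\leq\kappa(\Sigma_1)+g/3-1$. Then, a simplicial embedding $\C(\Sigma_1)\to\C(\Sigma_2)$ is induced by a homeomorphism from $\Sigma_1$ onto a subsurface of $\Sigma_2$ if and only if it is virtually equivariant.
\end{theorem}

The range in Theorem 3 has the right order of growth. If $\Sigma_1$ has one hole then $\Map(\Sigma_1)$ injects in the mapping class group of its double, whose complexity is $\kappa(\Sigma_1)+3g-1$. We do not claim that the constant $1/3$, or the bounds in Theorems 1(ii) and 2, are best possible.

\bigskip
\noindent\textbf{\S1. Maps between curve complexes.}
\medskip

In this section we prove Theorems 1 and 2. A count of complexity finds a subsurface on which no room is gained. Two such subsurfaces crossing one another detect a handle of $\Sigma_2$, and an induction then compares genera. For Theorem 2 we cap the extra hole and check that no edge between non-separating curves is collapsed. We quote two results.

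\smallskip
\noindent\textbf{(A)} [Her1, Theorem A], [Her2]. An edge-preserving map between the curve complexes of two surfaces of equal complexity, at least five, is induced by a homeomorphism.

\smallskip
\noindent\textbf{(B)} [Irm2]. On a surface of genus at least two, an edge-preserving self-map of the subcomplex spanned by the non-separating curves is induced by a homeomorphism.
\smallskip

We use the change of coordinates principle freely, as well as the fact that any two non-separating curves are joined by a sequence of curves in which consecutive terms are dual [FMar].

Non-zero intersection generates an equivalence relation on any set of curves, and we call the classes \textit{blocks}. A block consisting of one curve has \textit{weight} one. Any other block fills a subsurface $Z$, lies in $X(Z)$, and has weight $\kappa(Z)$. The curves and subsurfaces belonging to different blocks can be realised disjointly, so the total weight is at most the complexity of the ambient surface. Also, the number of curves that a multicurve has in a block is at most its weight.

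\begin{lemma}\label{block}
Suppose that $\phi:\C(\Sigma_1)\to\C(\Sigma_2)$ is edge-preserving and that $A$ is a subsurface of $\Sigma_1$ of complexity at least five. If $\phi(X(A))$ has total weight at most $\kappa(A)$, then $\phi$ is geometric on $A$.
\end{lemma}

\pf For every pants decomposition $P$ of $A$, the multicurve $\phi(P)$ has $\kappa(A)$ curves. Hence the number lying in each block is exactly its weight. Two curves filling a complexity one subsurface of $A$ complete the same multicurve to a pants decomposition, so their images lie in the same block.

Two curves of $P$ bordering a common pair of pants lie in a subsurface of complexity two, and span an edge of a pentagon in its curve complex. The opposite vertex fills a complexity one subsurface with each of them. As $A$ is connected, it follows that $\phi(P)$ lies in one block. This is therefore the only block, and it fills a subsurface $Z$ with $\kappa(Z)=\kappa(A)$. Now apply (A) to $\phi:\C(A)\to\C(Z)$. \done

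To deduce Theorem 1(i), let $A_0,\dots,A_d$ be the subsurfaces and let $k_i$ be the total weight of $\phi(X(A_i))$. There is a multicurve $Q$ of $\kappa(\Sigma_1)-\sum\kappa(A_i)$ curves, each distinct and disjoint from all the curves of every $X(A_i)$. Curves taken from two different sets among $\phi(Q),\phi(X(A_0)),\dots,\phi(X(A_d))$ are distinct and disjoint. Thus
$$|Q|+\sum k_i\ \leq\ \kappa(\Sigma_2)\ \leq\ |Q|+\sum\kappa(A_i)+d.$$
So $k_i\leq\kappa(A_i)$ for some $i$, and Lemma \ref{block} applies.

We next use Theorem 1(i) twice, in transverse directions.

\begin{lemma}\label{handle}
Suppose that $\Sigma_1$ has positive genus and that the hypotheses of Theorem 1(ii) hold. Then, $\phi$ sends some non-separating curve to a non-separating curve.
\end{lemma}

\pf Put $m=2d+1$. Cutting $\Sigma_1$ along a suitable independent multicurve leaves a torus with $|\chi(\Sigma_1)|\geq6m$ holes. Draw it as $\R^2/m\Z^2$, divided into unit squares, with all holes inside the $m$ diagonal squares and at least six in each. Every row and column has complexity at least five, and $\phi$ fails to be geometric on at most $d$ rows and at most $d$ columns. So there is a diagonal square $D$ whose row $R$ and column $C$ have embeddings $e:R\to\Sigma_2$ and $e'\!:C\to\Sigma_2$ inducing $\phi$. Both carry $D$ to the subsurface filled by $\phi(X(D))$, and $\Map(D)$ acts faithfully on $X(D)$. After an isotopy, then, $e=e'$ on $D$.

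We may suppose that the horizontal circle through the centre of $D$ passes through just two holes $q_1,q_3$, one on each side of the centre, and the vertical circle likewise through $q_2,q_4$. The first circle consists of two arcs $s,t$ joining $q_1$ to $q_3$, and the second of two arcs $s',t'$ joining $q_2$ to $q_4$. Here $t$ and $t'$ lie in $D$ and cross once, and there are no other crossings. Diverting the two circles around the holes gives dual curves $\beta\in X(R)$ and $\beta'\in X(C)$.

Cut $\Sigma_2$ along the four circles $e(q_k)$ and let $S$ be the component containing $e(D)$. It contains $e(R)$ and $e'(C)$. The curves surrounding $q_1\cup s\cup q_3$ and $q_2\cup s'\cup q_4$ are disjoint, and hence so are their images under $\phi$. These images cut off pairs of pants in $S$, and so $e(s)$ and $e'(s')$ are isotopic in $S$ to disjoint arcs.

Now collapse each hole of $S$ to a point. Of the four pairs of arcs that contribute to the intersection of the cycles $e(s\cup t)$ and $e'(s'\cup t')$, only the pair $e(t),e'(t')$ contributes an odd number. These cycles are homotopic to $e(\beta)$ and $e'(\beta')$. Therefore $\iota(\phi(\beta),\phi(\beta'))$ is odd, and $\phi(\beta)$ is non-separating. \done

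Cutting along such a curve $\beta$ and its image gives an edge-preserving map $\C(\Sigma_1-\beta)\to\C(\Sigma_2-\phi(\beta))$. Both genera and both complexities drop by one, and the Euler characteristics do not change. Theorem 1(ii) follows by induction on the genus of $\Sigma_1$.

We turn to Theorem 2, where the condition is clearly sufficient. Suppose that $\phi$ is edge-preserving. By Theorem 1(ii) with $d=1$, the surface $\Sigma_2$ has the same genus as $\Sigma_1$ and one hole. Put $\bar\phi=\pi\phi$.

Here and in \S2, a \textit{piece} is a subsurface of genus three with one hole, and so of complexity seven. In genus at least $3k$, the curves of an independent multicurve of size $k$ can be placed in $k$ disjoint pieces, one in each.

\begin{lemma}\label{capped}
The map $\bar\phi$ sends non-separating curves to non-separating curves, and collapses no edge between two of them.
\end{lemma}

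\pf First let $\{\alpha,\beta\}$ be independent, and place its curves in disjoint pieces. We may assume $\phi$ is geometric on the piece containing $\alpha$. If $\gamma$ is dual to $\alpha$ in this piece, then $\bar\phi(\gamma)$ is dual to $\bar\phi(\alpha)$ and disjoint from $\bar\phi(\beta)$. So $\bar\phi(\alpha)\neq\bar\phi(\beta)$.

Call a pants decomposition of a closed surface \textit{simple} if any two of its curves are independent, or equivalently if their mod $2$ homology classes are distinct and non-zero. These exist in every genus at least two: take the dual graph to be a theta graph, a tetrahedron or a prism. By the first paragraph, $\bar\phi$ sends simple pants decompositions to pants decompositions.

Suppose that $\alpha$ is non-separating and $\bar\phi(\alpha)$ is separating. Then $\phi$ is geometric on no piece containing $\alpha$. Any two dual curves in $\Sigma_1-\alpha$ lie in a piece disjoint from a piece containing $\alpha$. By Theorem 1(i) their images are dual, and so lie on the same side of $\bar\phi(\alpha)$. Hence all the non-separating curves of $\Sigma_1-\alpha$ are sent to one side. If $P$ is a simple pants decomposition containing $\alpha$, then $\bar\phi(P)$ has no curve in the other side. This is impossible, for that side has positive genus.

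Finally, let $\alpha$ and $\beta$ be distinct, disjoint and non-separating, and suppose they cut $\Sigma_1$ into two subsurfaces $W_1,W_2$. Let $a$ be their common mod $2$ class. The groups $V_i=H_1(W_i;\Z_2)$ are subspaces of $H_1(\Sigma_1;\Z_2)$ with $V_1\cap V_2=\{0,a\}$. Glue the two holes of $W_i$ together and take a simple pants decomposition containing the glued curve. This gives a pants decomposition $P_i$ of $W_i$ whose curves have distinct classes in $V_i-\{0,a\}$. In particular no pair of pants is bordered by both $\alpha$ and $\beta$, so these lie in two different four-holed spheres complementary to $P_1\cup P_2$.

Each of these spheres has boundary classes of the form $p_1,p_1+a,p_2,p_2+a$ with $p_i\in V_i-\{0,a\}$. It contains curves of classes $p_1+p_2$ and $p_1+p_2+a$, neither of which lies in $V_1\cup V_2$. Choose one such curve in each sphere, with different classes. Together with $P_1\cup P_2$ they form a simple pants decomposition $P$, each curve of which makes an independent pair with $\alpha$ or with $\beta$. Were $\bar\phi(\alpha)=\bar\phi(\beta)$, this curve would be distinct and disjoint from every curve of the pants decomposition $\bar\phi(P)$. \done

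By (B), $\bar\phi$ agrees with a homeomorphism $h$ on non-separating curves. A separating curve $\alpha$ is the only curve having zero intersection with all the non-separating curves disjoint from $\alpha$, and so $\bar\phi(\alpha)=h(\alpha)$ as well. This proves Theorem 2.

\bigskip
\noindent\textbf{\S2. Homomorphisms between mapping class groups.}
\medskip

The proof of Theorem 3 runs as follows. A count of complexity shows that many powers of Dehn twists are sent to the same powers of Dehn twists, up to sign. A monotonicity argument in the universal cover, which is where finite index matters most, then shows that a certain map on curves respects the twists themselves and not only their powers. This produces a homomorphism on the whole pure mapping class group, and so an invariant copy of $\Sigma_1$ in $\Sigma_2$. The Milnor-Wood inequality shows that nothing lies outside this copy.

We write $T_\alpha$ for the right Dehn twist about $\alpha$, and often use the identity $T_\alpha(\beta)=T_\beta^{-1}(\alpha)$ for dual curves. Let $\PMap(\Sigma)$ be the subgroup of $\Map(\Sigma)$ preserving the orientation and each hole. Let $\Map_3(\Sigma)$ be its torsion-free, finite index subgroup acting trivially on $H_1(\Sigma;\Z_3)$, and let $\Map(\Sigma,\partial)$ be the orientation-preserving mapping class group relative to the boundary. A group of mapping classes is \textit{large} if it contains two independent pseudo-Anosov elements. We quote three more results.

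\smallskip
\noindent\textbf{(C)} [Iva2, Chapters 1, 5 and 7]. If $\Lambda\leq\Map_3(\Sigma)$ preserves a multicurve $R$, then it preserves each curve of $R$ and its sides, and induces a torsion-free group $\Lambda_Z$ on each component $Z$ of $\Sigma-R$. When $R$ is the canonical reduction system of $\Lambda$, each $\Lambda_Z$ is trivial, infinite cyclic or large. In a torsion-free large group, every non-trivial normal subgroup is large and has trivial centraliser. In particular, any two such subgroups intersect non-trivially.

\smallskip
\noindent\textbf{(D)} [Sha, Theorem 2]. If $\kappa(A)\geq4$ and $\kappa(Z)\leq\kappa(A)$, every injection of a finite index subgroup of $\Map(A)$ into $\Map(Z)$ is conjugation by a homeomorphism $A\to Z$.

\smallskip
\noindent\textbf{(E)} [AS1, Theorem 1.1], with holes regarded as punctures. If $\Sigma$ and $Y$ have the same genus, at least six, every non-trivial homomorphism $\PMap(\Sigma)\to\PMap(Y)$ is induced by capping some holes of $\Sigma$ and then applying a homeomorphism.
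\smallskip

When $R$ is the canonical reduction system in (C), we call a component $Z$ cyclic or large according to the type of $\Lambda_Z$. Let $\mathcal A(\Lambda)$ be the group generated by the twists about $R$ and, for each cyclic $Z$, one class supported in $Z$ and inducing a generator of $\Lambda_Z$. This group is free abelian and commutes with all classes supported in large components. It contains every element of $\Lambda$ that is trivial on all the large components, and
\begin{equation}\label{rank}
\mathrm{rank}\,\mathcal A(\Lambda)\ \leq\ \kappa(\Sigma)-\sum_{Z\ \mathrm{large}}\kappa(Z).
\end{equation}

From now until the end of the proof of Theorem 3 we assume its hypotheses. Put $d=\lfloor g/3\rfloor-1$, so that
$$d\geq1,\qquad g\geq3d+3,\qquad\kappa(\Sigma_2)\leq\kappa(\Sigma_1)+d.$$
Fix a finite index normal subgroup $\Gamma$ of $\Map(\Sigma_1)$ contained in $H\cap\Map_3(\Sigma_1)$ and with $\rho(\Gamma)\leq\Map_3(\Sigma_2)$. Let $N$ be its index in $\PMap(\Sigma_1)$, so that $f^N\in\Gamma$ for all $f\in\PMap(\Sigma_1)$. Note that $\chi(\Sigma_2)<0$, since $\rho(\Gamma)$ contains a free abelian group of rank $\kappa(\Sigma_1)$.

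The first lemma is known, by work of Bridson [Bri] and Putman [P]. We include the short transfer argument.

\begin{lemma}\label{transfer}
Suppose that $\alpha$ is a non-separating curve in a subsurface $A\subseteq\Sigma_1$ of genus at least three, and let $G$ be the group of classes supported in $A-\alpha$. Then, every homomorphism $\Gamma\cap G\to\Z$ vanishes on $T_\alpha^N$. Moreover, $\rho(T_\alpha^N)$ is a multitwist.
\end{lemma}

\pf The transfer of such a homomorphism $\tau$ is a homomorphism $G\to\Z$, and its value on the central element $T_\alpha^N$ is $[G:\Gamma\cap G]\,\tau(T_\alpha^N)$. As $A-\alpha$ has genus at least two, $G$ has finite abelianisation [K2]. This value is therefore zero.

Now apply (C) to $\rho(\Gamma\cap G)$. The element $\rho(T_\alpha^N)$ is trivial on the large components because it is central, and on the cyclic components by the first assertion. \done

For a non-separating curve $\alpha$, let $\mu(\alpha)$ be the multicurve about which $\rho(T_\alpha^N)$ twists non-trivially. Then $\mu(\gamma\alpha)=\rho(\gamma)\mu(\alpha)$ for $\gamma\in\Gamma$. Two multitwists commute exactly when their multicurves have zero intersection. So $\iota(\mu(\alpha),\mu(\beta))=0$ when $\iota(\alpha,\beta)=0$. When $\alpha$ and $\beta$ are dual we have $\iota(\mu(\alpha),\mu(\beta))>0$, because $T_\alpha^N$ and $T_\beta^N$ do not commute and lie in a common curve stabiliser.

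Call a piece $A$ \textit{good} if there is a homeomorphism $e$ from $A$ onto a subsurface of $\Sigma_2$ such that $\rho(T_x^N)=T_{e(x)}^{\epsilon N}$ for every non-separating $x\in X(A)$, where $\epsilon=\pm1$ according as $e$ preserves or reverses orientation. The non-separating curves of good pieces are the \textit{good curves}, and they form a $\Gamma$-invariant set. For a good curve $x$, the curve $x'=e(x)$ and the sign $\epsilon(x)=\epsilon$ are determined by $\rho(T_x^N)$. If two good curves $x,y$ are distinct and disjoint then so are $x',y'$, as $\rho$ is injective on the stabiliser of $x$.

\begin{lemma}\label{count}
In any independent multicurve on $\Sigma_1$, all but at most $d$ curves are good.
\end{lemma}

\pf It suffices to show that one of any $d+1$ disjoint pieces $A_0,\dots,A_d$ is good. Let $\Gamma_i=\Gamma\cap\Map(A_i,\partial)$. Take a multicurve $Q$ of $\kappa(\Sigma_1)-7(d+1)$ curves missing the interiors of the pieces, and let $C$ be generated by the $N$-th powers of the twists about its curves. The groups $C,\Gamma_0,\dots,\Gamma_d$ commute with one another. Together they generate a subgroup of the stabiliser of $\partial A_0$, which $\rho$ maps isomorphically to a group $\Lambda$. Apply (C) to $\Lambda$.

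On a large component $Z$, the central subgroup $C$ acts trivially and the $\Gamma_i$ induce commuting normal subgroups of $\Lambda_Z$. So exactly one $\Gamma_i$ acts non-trivially, and we say that $Z$ belongs to $i$. Since $\rho(C)\leq\mathcal A(\Lambda)$, inequality (\ref{rank}) bounds the total complexity of the large components by $\kappa(\Sigma_2)-|Q|\leq7(d+1)+d$. Fix an index $i$ whose components have total complexity at most seven.

The image $\overline\Gamma_i$ of $\Gamma_i$ in $\Map(A_i)$ has finite index and lies in $\Map_3(A_i)$. The kernel of $\Gamma_i\to\overline\Gamma_i$ consists of powers of the twist about $\partial A_i$, whose images are central in $\Lambda$. We thus have a homomorphism $\overline\Gamma_i\to\Map(Z)$ for each $Z$ belonging to $i$. Their common kernel is abelian, since $\rho$ embeds its preimage in $\mathcal A(\Lambda)$, and so it is trivial by (C). By (C) again, one of these homomorphisms is injective. By (D) it is conjugation by a homeomorphism $e:A_i\to Z$. Then $\kappa(Z)=7$, so no other component belongs to $i$.

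Let $e_*:\Map(A_i,\partial)\to\Map(\Sigma_2)$ be the induced homomorphism. For $\gamma\in\Gamma_i$, the class $e_*(\gamma)^{-1}\rho(\gamma)$ lies in $\mathcal A(\Lambda)$. This defines a homomorphism $\Gamma_i\to\mathcal A(\Lambda)$, because $\mathcal A(\Lambda)$ commutes with the image of $e_*$. By Lemma \ref{transfer} it kills $T_x^N$ for every non-separating $x\in X(A_i)$. Thus $A_i$ is good. \done

The next lemma takes us from $N$-th powers to first powers. Its proof rests on the fact that a monotone periodic sequence is constant.

\begin{lemma}\label{sweep}
Suppose that $x$ and $y$ are distinct and disjoint good curves, both dual to $\beta$. Then, exactly one curve $b$ of $\mu(\beta)$ meets $x'\cup y'$, and it is dual to both $x'$ and $y'$. Moreover, $x$ and $y$ have the same sign $\epsilon$, and $(T_{x'}T_{y'}^{-1})^{\epsilon}(b)\in\mu(T_xT_y^{-1}\beta)$.
\end{lemma}

\pf Put $f=T_xT_y^{-1}$ and $F=T_{x'}^{\epsilon(x)}T_{y'}^{-\epsilon(y)}$, so that $\rho(f^N)=F^N$. The class $T_y^{-1}T_\beta^{-1}$ carries $x$ to $f\beta$ and $y$ to $\beta$, so $f\beta$ and $\beta$ are disjoint. The multicurves $\nu_n=F^{-n}\mu(f^n\beta)$ therefore satisfy
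$$\nu_{n+N}=\nu_n,\qquad\iota(\nu_n,F\nu_{n+1})=0.$$
Each of them crosses both $x'$ and $y'$, as $f^n\beta$ is dual to $x$ and $y$.

Realise all curves as geodesics in a finite area hyperbolic metric on the interior of $\Sigma_2$. Call the lifts of $x'$ and $y'$ to the universal cover \textit{walls}. Fix a wall $w$, let $U^-$ and $U^+$ be the adjacent components of the complement of the walls, and let $L^\pm$ be the set of walls other than $w$ bordering $U^\pm$. One lift of $F$ preserves every wall of $L^-$ and acts on $L^+$ as a generator $t$ of the stabiliser of $w$ in the deck group. The walls of $L^\pm$ cut off disjoint intervals of the circle at infinity, and we order each of $L^-$ and $L^+$ in the direction in which $t$ translates. The group $\langle t\rangle$ acts freely on each, with orbits unbounded in both directions.

A lift of a curve of $\nu_n$ that crosses $w$ also crosses one wall $u\in L^-$ and one wall $v\in L^+$. Call $(u,v)$ its \textit{type} at $w$, and let $M_n$ be the set of types that occur. It is non-empty and $t$-invariant. If $(u_1,v_1)\in M_{n+1}$, then $F\nu_{n+1}$ has a lift of type $(u_1,tv_1)$, and so one of type $(t^{-1}u_1,v_1)$. This crosses no lift of $\nu_n$. Hence
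\begin{equation}\label{mono}
(u,v)\in M_n,\quad(u_1,v_1)\in M_{n+1},\quad t^{-1}u_1<u\quad\Longrightarrow\quad v_1\leq v.
\end{equation}

Choose arbitrary $\langle t\rangle$-orbits $O_n\subseteq M_n$ for $0\leq n\leq2N$, subject only to $O_{2N}=O_0$. Starting from any $(u_0,v_0)\in O_0$, choose $(u_{n+1},v_{n+1})\in O_{n+1}$ with $t^{-1}u_{n+1}<u_n\leq u_{n+1}$. The $u_n$ are non-decreasing, and by (\ref{mono}) the $v_n$ are non-increasing. But $(u_{2N},v_{2N})=(t^ku_0,t^kv_0)$ for some $k$. So $k=0$ and both sequences are constant. Since the orbits were arbitrary, all the $M_n$ are equal to one and the same orbit. This holds at every wall.

Now take two lifts of curves of $\bigcup_n\nu_n$ having the same type at $w$. At the next wall, in either direction, their types lie in one orbit and share the coordinate $w$. The action being free, these types are equal. Continuing, the two lifts cross the same bi-infinite sequence of walls, so they have the same endpoints and coincide. Up to $\langle t\rangle$, therefore, only one such lift crosses $w$.

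It follows that, for each $c\in\{x',y'\}$, just one curve $b_c$ of $\bigcup_n\nu_n$ meets $c$, that it belongs to every $\nu_n$, and that it is dual to $c$. In particular $\iota(b_c,Fb_c)=0$. This number would be one if $b_c$ missed the other curve of $\{x',y'\}$, so $b_{x'}=b_{y'}$. Call this curve $b$. The algebraic intersection of $b$ and $Fb$ is $\pm(\epsilon(x)-\epsilon(y))$, so the signs agree. Finally, $Fb\in F\nu_1=\mu(f\beta)$. \done

To see that $b$ depends only on $\beta$ we need a connectivity statement. We obtain it by a link argument of the kind familiar from homological stability.

\begin{lemma}\label{connected}
Suppose that $\beta$ is a non-separating curve on $\Sigma_1$. Then, the good curves dual to $\beta$ span a connected subcomplex of $\C(\Sigma_1)$ with at least one edge.
\end{lemma}

\pf Let $S$ be $\Sigma_1$ cut along $\beta$, and let $b_0,b_1\in\partial S$ be the two copies of a point of $\beta$. We use the ordered arc complex $\mathcal O$ of $(S,b_0,b_1)$. Its simplices are the systems of arcs from $b_0$ to $b_1$, up to isotopy, that have disjoint interiors and connected complement and whose anticlockwise order at $b_0$ is their clockwise order at $b_1$. For any surface of genus $k$ with two marked boundary points, this complex is $(k-2)$-connected [Wa, \S2, Ingredient 4].

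Every curve dual to $\beta$ is obtained by closing up a vertex, and we call the vertex good if the curve is. By the condition on orders, a simplex closes up to an independent multicurve of the same size. So no simplex has more than $d$ vertices that are not good. Call two good vertices equivalent if they are joined by a path of good vertices.

For a simplex $\sigma$, let $\mathcal O_\sigma$ consist of the simplices that can be appended to $\sigma$ after its last vertex, and put $\mathcal O_\emptyset=\mathcal O$. This is an ordered arc complex of $S$ cut along $\sigma$. That surface has genus $g-|\sigma|$, or $g-1$ if $\sigma$ is empty. So $\mathcal O_\sigma$ is non-empty and connected when $|\sigma|\leq2d+2$. Appending $d+1$ vertices one at a time, we see that $\mathcal O_\sigma$ contains a good vertex when $|\sigma|\leq d+2$. Similarly, $\mathcal O$ contains an edge with good endpoints.

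We claim that, if $\sigma$ has no good vertex, then all good vertices of $\mathcal O_\sigma$ are equivalent. Here $|\sigma|\leq d$, and we use descending induction on $|\sigma|$. Let $a$ be a vertex of $\mathcal O_\sigma$. The good vertices of $\mathcal O_{\sigma\cup\{a\}}$ lie in a single class $[a]$. Indeed, if $a$ is good they are all equivalent to $a$, and otherwise the inductive hypothesis applies. If $a$ and $a'$ span an edge of $\mathcal O_\sigma$, a good vertex of $\mathcal O_{\sigma\cup\{a,a'\}}$ shows that $[a]=[a']$. The claim follows as $\mathcal O_\sigma$ is connected, and the case $\sigma=\emptyset$ gives the lemma. \done

By Lemmas \ref{sweep} and \ref{connected}, for each non-separating $\beta$ there is a unique curve $\psi(\beta)\in\mu(\beta)$ dual to $x'$ for every good $x$ dual to $\beta$. Clearly $\psi(\gamma\beta)=\rho(\gamma)\psi(\beta)$ for $\gamma\in\Gamma$, and $\psi(x)=x'$ when $x$ is good.

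Since $g\geq2d+2$, change of coordinates gives the following.

\smallskip
\noindent$(\ast)$ If $u$ and $v$ are dual, there is an independent multicurve of $2d+1$ curves, each dual to $u$ and disjoint from $v$. Each of them is then dual to $T_u^{\pm1}v$.
\smallskip

The good curves dual to a given curve all have the same sign. Applying $(\ast)$ to $u$ and $T_u^{-1}v$, and then Lemma \ref{count}, we see that dual curves $u,v$ have a good dual in common. It follows that all good curves have the same sign. Reversing the orientation of $\Sigma_2$ if necessary, we take it to be $+1$. We then have
\begin{equation}\label{move}
\psi(T_xT_y^{-1}\beta)=T_{x'}T_{y'}^{-1}\psi(\beta)
\end{equation}
whenever $x,y$ are good, $\iota(x,y)=0$, and $\beta$ is non-separating with $\iota(\beta,x)=\iota(\beta,y)\leq1$. This is Lemma \ref{sweep} if $x\neq y$ and $\beta$ is dual to both. In the other cases each side equals $\psi(\beta)$.

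We can now remove all mention of good curves.

\begin{lemma}\label{twist}
Suppose that $u$ and $v$ are non-separating curves with $\iota(u,v)\leq1$. Then, $\iota(\psi(u),\psi(v))=\iota(u,v)$ and $\psi(T_u^{\pm1}v)=T_{\psi(u)}^{\pm1}\psi(v)$.
\end{lemma}

\pf This is clear if $\iota(u,v)=0$, so let $u$ and $v$ be dual. It is enough to treat $T_u$, as we can then replace $v$ by $T_u^{-1}v$.

Suppose first that both curves are good. Then $\psi(u)=u'$ is dual to $\psi(v)$ by definition. A good piece containing $v$ contains a curve $y$ dual to $v$. We have $\psi(T_yv)=T_{y'}\psi(v)$, because on this piece $\psi$ is induced by an orientation-preserving embedding. If this formula holds for one good dual $y$ of $v$, and $x$ is another disjoint from $y$, then (\ref{move}) gives
$$\psi(T_xv)=\psi(T_xT_y^{-1}(T_yv))=T_{x'}T_{y'}^{-1}T_{y'}\psi(v)=T_{x'}\psi(v).$$
By Lemma \ref{connected}, the formula holds for $u$.

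In general, the multicurve given by $(\ast)$ contains $d+1$ good curves $x_0,\dots,x_d$. Put $f_i=T_{x_i}T_{x_0}^{-1}$. The curves $f_iu=T_{x_0}^{-1}T_u^{-1}x_i$ form an independent multicurve, so one of them is good. For this $i$, formula (\ref{move}) applies to each of $u$, $v$ and $T_uv$. Hence the assertions for $(u,v)$ are equivalent to those for $(f_iu,f_iv)=(f_iu,v)$, and we may assume that $u$ is good. Since $T_uv=T_v^{-1}u$, the same construction with the roles exchanged makes $v$ good while fixing $u$. \done

One more supply of good curves is needed to deal with the holes.

\begin{lemma}\label{pair}
Every hole $q$ of $\Sigma_1$ bounds a pair of pants together with two good curves.
\end{lemma}

\pf Take distinct non-separating curves $x,y$ bounding a pair of pants with $q$, and an independent multicurve $B$ of $2d+1$ curves dual to both. Put $f=T_xT_y^{-1}$. Applying Lemma \ref{count} to $B$ and to $fB$, we find $b\in B$ with both $b$ and $fb$ good. These are the images of $y$ and $x$ under $T_y^{-1}T_b^{-1}$. \done

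\begin{lemma}\label{copy}
There are a $\rho(\Gamma)$-invariant subsurface $Y$ of $\Sigma_2$ and a homeomorphism $h:\Sigma_1\to Y$ such that $\rho(\gamma)$ induces $h\gamma h^{-1}$ on $Y$ for all $\gamma\in\Gamma$. Moreover, $h$ preserves orientation and $h(x)=x'$ for every good curve $x$.
\end{lemma}

\pf Let $\mathcal H$ be a set of Humphries curves on $\Sigma_1$ (see [FMar, \S4.4]). These are non-separating, any two meet at most once, their intersection graph is a tree, and their twists generate $\PMap(\Sigma_1)$. Let $Y$ be the subsurface filled by $\psi(\mathcal H)$. By Lemma \ref{twist}, taking parallel copies if two images coincide, a regular neighbourhood of the images is a plumbing of annuli along the same tree. The genus of such a plumbing is half the mod $2$ rank of the adjacency matrix of the tree. So $Y$ has genus $g$.

A word $w$ in $\mathcal H$ determines a product of twists $w_1\in\PMap(\Sigma_1)$ and, through $\psi$, a product of twists $w_2\in\PMap(Y)$. We claim that $\psi(w_1\alpha)=w_2\psi(\alpha)$ for all $\alpha\in\mathcal H$. If this holds for $w$, and $\beta\in\mathcal H$, then Lemma \ref{twist} gives
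$$\psi(w_1T_\beta^{\pm1}\alpha)=\psi(T_{w_1\beta}^{\pm1}w_1\alpha)=T_{w_2\psi(\beta)}^{\pm1}w_2\psi(\alpha)=w_2T_{\psi(\beta)}^{\pm1}\psi(\alpha).$$
The claim follows by induction on length. As $\PMap(\Sigma_1)$ is transitive on non-separating curves, it then holds for every non-separating $\alpha$. In particular the image of $\psi$ lies in $X(Y)$ and fills $Y$, so $Y$ is $\rho(\Gamma)$-invariant.

An orientation-preserving class of $Y$ fixing every curve in this image is trivial. Indeed, it has finite order and so is realised by a hyperbolic isometry. In the image of a good piece there is a geodesic with three disjoint duals. The isometry fixes the three intersection points, hence fixes that geodesic pointwise, and hence is the identity.

It follows that $w_1\mapsto w_2$ is a well-defined non-trivial homomorphism $\theta:\PMap(\Sigma_1)\to\PMap(Y)$, and that $\rho(\gamma)$ induces $\theta(\gamma)$ for $\gamma\in\Gamma$. In particular $\theta(T_x^N)=T_{x'}^N$ for good $x$. Apply (E) to $\theta$. If a hole $q$ were capped, the two good curves $a,b$ given by Lemma \ref{pair} would satisfy $\theta(T_a)=\theta(T_b)$, whereas $a'\neq b'$. So $\theta$ is conjugation by a homeomorphism $h$, and the last assertion follows from $\theta(T_x^N)=T_{x'}^N$. \done

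It remains to show that $Y$ is all of $\Sigma_2$. Let $\mathcal G$ be the group of increasing homeomorphisms of $\R$ commuting with the unit translation. It is torsion-free. The translation number $\mathrm{tr}:\mathcal G\to\R$ is invariant under conjugation and additive on commuting elements, and it satisfies $|\mathrm{tr}(f_1f_2)-\mathrm{tr}(f_1)-\mathrm{tr}(f_2)|\leq1$ (see [Wo] and [Cal, \S2.3]). Summing over a pants decomposition gives the Milnor-Wood inequality in the following form.

\smallskip
\noindent\textbf{(F)} If $E$ is a surface with boundary and $\chi(E)\leq0$, then for any homomorphism $\pi_1(E)\to\mathcal G$ the translation numbers of the oriented boundary loops have sum at most $-\chi(E)$ in absolute value.
\smallskip

We combine (F) with a lantern relation averaged over the cosets of $\Gamma$. An Euler class is also the obstruction used in [CS].

\begin{lemma}\label{whole}
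Every hole of $Y$ is peripheral in $\Sigma_2$.
\end{lemma}

\pf Suppose that $z=h(q)$ is not. Let $G=\Map(\Sigma_1,\partial)$, and let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $G$. It is normal of index $N$ and contains the central twist $T_q$. Regard $\rho$ as defined on $\widetilde\Gamma$, and let $h_*:G\to\Map(\Sigma_2)$ be induced by $h$. By Lemma \ref{copy}, the class $J(\gamma)=h_*(\gamma)^{-1}\rho(\gamma)$ has a representative equal to the identity on $Y$. It thus commutes with the image of $h_*$, and $J$ is a homomorphism on $\widetilde\Gamma$. We have $J(T_q)=T_z^{-1}$, and $J(T_x^N)=1$ for good $x$.

In the universal cover, fix a component $\widetilde Y$ of the preimage of $Y$ and a lift $\tilde z$ of $z$ bordering it, with stabiliser $\langle t\rangle$. Lift $J(\gamma)$ so as to be the identity on $\widetilde Y$. The extension of this lift to the circle at infinity depends only on $\gamma$, since no non-trivial deck transformation fixes the limit set of $\widetilde Y$ pointwise. It commutes with $t$ and preserves the open arc lying beyond $\tilde z$. Identifying this arc with $\R$, and $t$ with the unit translation, we obtain a homomorphism $j:\widetilde\Gamma\to\mathcal G$. Consider the component of the complement of the lifts of $z$ that lies just across $\tilde z$. On its limit set $j(T_q)$ agrees with $t^{\pm1}$, and so $\mathrm{tr}\,j(T_q)=\pm1$.

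For $r\in G$ define
$$\tau(r)=\frac1N\,\mathrm{tr}\,j(r^N),\qquad\tau^*(r)=\sum_{\widetilde\Gamma f\,\in\,\widetilde\Gamma\backslash G}\tau(frf^{-1}).$$
Then $\tau^*$ is invariant under conjugation in $G$ and additive on commuting elements, and $\tau^*(T_q)=\pm N$.

Let $a_1,b_1$ be good curves bounding a pair of pants with $q$. Extend this across $a_1$ to a four-holed sphere with holes $q,b_1,b_2,b_3$ and connected complement. For suitable curves $a_2,a_3$ in it, the lantern relation reads $r_1r_2r_3=1$, where
$$r_1=T_{a_1}T_{b_1}^{-1},\qquad r_2=T_{a_2}T_{b_2}^{-1},\qquad r_3=T_{a_3}T_{b_3}^{-1}T_q^{-1}.$$
All the $a_i$ and $b_i$ are non-separating, so their twists are conjugate in $G$. Hence $\sum_i\tau^*(r_i)=-\tau^*(T_q)=\mp N$.

Send the three oriented boundary loops of a pair of pants to $r_1,r_2,r_3$. The action on $\widetilde\Gamma\backslash G$ defines a possibly disconnected cover $E$ of degree $N$, so that $\chi(E)=-N$. The fundamental group of a component, based at the sheet $\widetilde\Gamma f$, maps to $\widetilde\Gamma$ by $r\mapsto frf^{-1}$ and then to $\mathcal G$ by $j$. A boundary loop of $E$ corresponds to an orbit of some $\langle r_i\rangle$ on the cosets. If the orbit has length $l$ and contains $\widetilde\Gamma f$, the loop has translation number $l\,\tau(fr_if^{-1})$, and this is the contribution of the orbit to $\tau^*(r_i)$. The sum over all boundary loops is therefore $\mp N$, and so (F) is an equality on every component of $E$.

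Consider the boundary loop given by the $\langle r_1\rangle$-orbit of the trivial coset, and let $E_0$ be its component. The image of this loop is a root of $j(r_1^N)=j(T_{a_1}^N)j(T_{b_1}^N)^{-1}=1$, and so is trivial. We can thus cap it with a disc without changing the sum for $E_0$. At least two boundary loops remain, and (F) now bounds the absolute value of this sum by $-\chi(E_0)-1$. This contradicts equality. \done

So $h$ is a homeomorphism onto $\Sigma_2$, up to isotopy, and $\rho(\gamma)=h\gamma h^{-1}$ for $\gamma\in\Gamma$. Let $f\in H$. Since $\Gamma$ is normal, $(hfh^{-1})^{-1}\rho(f)$ centralises $h\Gamma h^{-1}$. It therefore fixes every curve, and is trivial. This proves Theorem 3.

\medskip
We finish with Theorem 4. An embedding induced by a subsurface is virtually equivariant, because pure mapping classes of the subsurface extend.

Conversely, let $\phi$ be a virtually equivariant embedding, and consider the group of pairs $(f,f')$ with $\phi f=f'\phi$. It permutes the finitely many blocks of $\phi(X(\Sigma_1))$. Pass to the finite index subgroup that preserves each block and lies in $\Map_3(\Sigma_1)\times\Map_3(\Sigma_2)$. Its first projection $H$ has finite index in $\Map(\Sigma_1)$. Let $Z$ be the subsurface filled by a block with more than one curve. If $f=1$, then $f'$ induces a class of finite order on $Z$, which is trivial by (C). So $f\mapsto f'|_Z$ is a well-defined homomorphism $\rho_Z:H\to\Map(Z)$.

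As $\phi$ is injective, the common kernel of the $\rho_Z$ fixes every curve and is trivial. By (C) some $\rho_Z$ is injective, and by Theorem 3 it is conjugation by a homeomorphism $h:\Sigma_1\to Z$. Since $2\kappa(\Sigma_1)>\kappa(\Sigma_2)$, no other one is injective. The intersection of $H$ with all the other kernels is thus a non-trivial normal subgroup of $H$, and so fixes no curve. It does, however, fix every curve whose image is outside the block filling $Z$. Hence $\phi(X(\Sigma_1))\subseteq X(Z)$.

Now $h^{-1}\phi$ is an injection of $X(\Sigma_1)$ commuting with $H$. For each curve $\alpha$, the curves $\alpha$ and $h^{-1}\phi(\alpha)$ are fixed by the same powers of twists in $H$. They therefore have zero intersection with the same curves, and are equal. Thus $\phi$ is induced by $h$, and Theorem 4 is proved.

\bigskip
\setlength{\parindent}{0em}
\setlength{\parskip}{0.4em}
\textbf{References.}

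[AL] J. Aramayona, C. J. Leininger, \textit{Finite rigid sets in curve complexes} : Journal of Topology and Analysis \textbf{5} (2013) 183--203.

[AS1] J. Aramayona, J. Souto, \textit{Homomorphisms between mapping class groups} : Geometry \& Topology \textbf{16} (2012) 2285--2341.

[AS2] J. Aramayona, J. Souto, \textit{A remark on homomorphisms from right-angled Artin groups to mapping class groups} : Comptes Rendus Math\'ematique \textbf{351} (2013) 713--717.

[Bri] M. R. Bridson, \textit{Semisimple actions of mapping class groups on CAT(0) spaces} : in ``Geometry of Riemann surfaces'', LMS Lecture Note Series \textbf{368} (2010) 1--14.

[Cal] D. Calegari, \textit{scl} : MSJ Memoirs \textbf{20}, Mathematical Society of Japan (2009).

[CS] L. Chen, N. Salter, \textit{The Birman exact sequence does not virtually split} : Mathematical Research Letters \textbf{28} (2021), arXiv:1804.11235.

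[FMar] B. Farb, D. Margalit, \textit{A primer on mapping class groups} : Princeton University Press (2012).

[H] W. J. Harvey, \textit{Boundary structure of the modular group} : in ``Riemann surfaces and related topics'', Annals of Mathematics Studies \textbf{97} (1981) 245--251.

[Her1] J. Hern\'andez Hern\'andez, \textit{Edge-preserving maps of curve graphs} : Topology and its Applications \textbf{246} (2018), arXiv:1611.08328.

[Her2] J. Hern\'andez Hern\'andez, \textit{Graph morphisms and exhaustion of curve graphs of low-genus surfaces} : arXiv:2307.15161.

[Irm1] E. Irmak, \textit{Superinjective simplicial maps of complexes of curves and injective homomorphisms of subgroups of mapping class groups} : Topology \textbf{43} (2004) 513--541.

[Irm2] E. Irmak, \textit{Edge preserving maps of the nonseparating curve graphs, curve graphs and rectangle preserving maps of the Hatcher-Thurston graphs} : Journal of Knot Theory and its Ramifications \textbf{29} (2020), arXiv:1708.05290.

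[Iva1] N. V. Ivanov, \textit{Automorphisms of complexes of curves and of Teichm\"uller spaces} : International Mathematics Research Notices \textbf{14} (1997) 651--666.

[Iva2] N. V. Ivanov, \textit{Subgroups of Teichm\"uller modular groups} : Translations of Mathematical Monographs \textbf{115}, American Mathematical Society (1992).

[IvaMcCar] N. V. Ivanov, J. D. McCarthy, \textit{On injective homomorphisms between Teichm\"uller modular groups I} : Inventiones Mathematicae \textbf{135} (1999) 425--486.

[K1] M. Korkmaz, \textit{Automorphisms of complexes of curves on punctured spheres and on punctured tori} : Topology and its Applications \textbf{95} (1999) 85--111.

[K2] M. Korkmaz, \textit{Low-dimensional homology groups of mapping class groups: a survey} : Turkish Journal of Mathematics \textbf{26} (2002) 101--114.

[L] F. Luo, \textit{Automorphisms of the complex of curves} : Topology \textbf{39} (2000) 283--298.

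[P] A. Putman, \textit{A note on the abelianizations of finite-index subgroups of the mapping class group} : Proceedings of the American Mathematical Society \textbf{138} (2010) 753--758.

[Sha] K. J. Shackleton, \textit{Combinatorial rigidity in curve complexes and mapping class groups} : Pacific Journal of Mathematics \textbf{230} (2007), arXiv:math/0503199.

[Wa] N. Wahl, \textit{Homological stability for mapping class groups of surfaces} : in ``Handbook of moduli III'', International Press (2013), arXiv:1006.4476.

[Wo] J. W. Wood, \textit{Bundles with totally disconnected structure group} : Commentarii Mathematici Helvetici \textbf{46} (1971) 257--273.

\end{document}
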